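\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pb}{\overline{\mathfrak{p}}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\tw}{\mathbin{\tilde\wedge}}
\newcommand{\twt}{\tilde\wedge^2}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bgeo}{\beta_{\mathrm{geo}}}
\newcommand{\tbgeo}{\tilde\beta_{\mathrm{geo}}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\crr}{cr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

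\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[The Bloch element of a Voronoi tessellation]
{Divisors of pairs of cusps\\ and the Bloch element\\ of a Voronoi tessellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burns, de Jeu, Gangl, Rahm and Yasaki showed that the Voronoi tessellation of
hyperbolic $3$-space attached to an imaginary quadratic field $k$ defines an
element of an integral Bloch group of $k$, whose image in $K_3(k)$ modulo
torsion generates a subgroup of index $|K_2(\OO_k)|$. We give a short proof of
their theorem, including all of its assertions at the prime $2$. The proof uses
a cochain on the cusps that takes values in the exterior square of the divisor
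group of $k$, is invariant under $\PGL_2(\OO_k)$, and involves no choices.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{The general context}
Let $k$ be an imaginary quadratic field and $\OO$ its ring of integers. By
theorems of Quillen and Borel, $K_3(k)$ modulo torsion is infinite cyclic and
its regulator is a rational multiple of $\zeta_k'(-1)$. By a formula of Humbert,
the same derivative gives the covolume of $\PGL_2(\OO)$ in hyperbolic $3$-space.
One therefore expects to obtain a non-trivial element of $K_3(k)$ by cutting the
quotient into ideal tetrahedra and adding up their cross-ratios in a Bloch group.

For hyperbolic manifolds this idea goes back to Thurston, Dupont and Sah
\cite{DS}, and Neumann and Zagier \cite{NZ}. It was developed by Neumann and
Yang \cite{NY}, whose Bloch group is the kernel of twice the usual boundary map,
and by Zickert \cite{Zi}, who obtains a class over the invariant trace field
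after inverting $2$.

To find a generator of $K_3(k)$ modulo torsion one has to allow finite
stabilisers, and also account for every factor of $2$. This was achieved by
Burns, de Jeu, Gangl, Rahm and Yasaki \cite[Th.~4.7]{BJGRY}. They weight each
cell $P$ of the Voronoi tessellation by $24$ divided by the order of its
stabiliser, and prove that the resulting sum of cross-ratios has a unique
correction by rational cross-ratios that lies in a modified Bloch group
$\Bb(k)$. The corrected sum $\bgeo$ gives a subgroup of index $|K_2(\OO)|$ in
$K_3(k)$ modulo torsion. Huang \cite{Hu} has since extended the method to CM
fields, with rational coefficients. For the integral statement we know of no
proof other than the original one.

\subsection{The main results}
The purpose of this article is to give a simpler proof of
\cite[Th.~4.7]{BJGRY}, which is restated in full as Theorem~\ref{main}.

The boundary map that defines $\Bb(k)$ takes values in a variant
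$\twt k^\times$ of the exterior square of $k^\times$. In \S\ref{algebra} we
replace this group by the exterior square of the divisor group of $k$, which is
torsion-free. Two cusps determine a divisor in a canonical way, and from these
divisors we build a $\PGL_2(\OO)$-invariant function on triangles whose
coboundary is the boundary of the cross-ratio (Lemma~\ref{stokes}). The
corresponding function in \cite{BJGRY} is defined on vectors, so the cusps
first have to be lifted equivariantly, one ideal class at a time. That step
disappears here, as does the analysis of the structure of $\twt k^\times$ in
\cite[\S3.2]{BJGRY}.

In \S\ref{statement} we state the theorem and deduce from it the formula for the
index. This deduction uses the same arithmetic results as in \cite{BJGRY}. The
theorem itself does not depend on them, and we do not revisit the study of
Lichtenbaum's conjecture for general number fields in \cite[\S2]{BJGRY}.

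The proof is in \S\ref{proof}. The existence of $\bgeo$ comes from counting the
pairs of a cell and one of its faces in two ways. This replaces the case
distinctions in \cite[\S5.2]{BJGRY} by the order of the stabiliser of a face
and by its effect on orientation. The fields $\Q(\sqrt{-1})$, $\Q(\sqrt{-2})$ and
$\Q(\sqrt{-3})$ still need separate attention, but a rotation about a vertex now
takes the place of explicit calculation. We deduce that $\bgeo$ is independent
of all choices from the five-term relation and Suslin's determination of the
Bloch group of $\Q$, which is the only result from $K$-theory in the proof. The
original argument for this uses the regulator and the torsion-freeness of
$\Bb(k)$, and so depends on the comparison of $\Bb(k)$ with Suslin's group and on
the torsion of $K_3(k)$.

In Appendix~\ref{orders} we bound the orders of the stabilisers by a character
sum, so that the finite subgroups of $\PGL_2(\OO)$ need not be classified.

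Several ideas are borrowed. The plan of cancelling faces, correcting by flat
tetrahedra and finally multiplying by $|\OO^\times|$ is that of \cite{BJGRY}.
Oriented chains and flat tetrahedra are used in the same way in \cite{NY}, and
weighted sums of Voronoi cells appear as cycles in \cite[\S5]{DGGHSY}. Our
function on triangles is modelled on the familiar one built from determinants;
see \cite{Go} and \cite[\S3.3]{BJGRY}. The coefficients of the divisor of two
cusps are their logarithmic $v$-adic distances, as used by Morton and Silverman
\cite{MS}.

\subsection{Notations and conventions}
Throughout, $k=\Q(\sqrt{-m})\subset\CC$ with $m$ positive and square-free. We put
$\Gamma=\PGL_2(\OO)$ and $w=|\OO^\times|$, so that $w=2$ unless $m$ is $1$ or $3$.
All stabilisers are taken in $\Gamma$, and that of $X$ is written $\Gamma_X$. The
\emph{cusps} are the points of $\PP^1(k)$. For an abelian group $M$ we put
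$M_\tf=M/M_\tor$.

\section{Wedge products, divisors, and configurations of cusps}\label{algebra}

\subsection{The modified Bloch group}
Let $K$ be $\Q$ or $k$, and put $K^\flat=K\setminus\{0,1\}$. The group $\pb(K)$ of
\cite[\S3.3]{BJGRY} is the quotient of the free abelian group $\Z[K^\flat]$ by the
relations
\begin{gather}
[x]-[y]+\Bigl[\frac yx\Bigr]-\Bigl[\frac{1-y}{1-x}\Bigr]
 +\Bigl[\frac{1-y^{-1}}{1-x^{-1}}\Bigr]=0\qquad(x\ne y),\label{five}\\
[x]+[x^{-1}]=[x]+[1-x]=0.\label{two}
\end{gather}
Let $\twt K^\times$ be the quotient of $K^\times\otimes K^\times$ by all
$(-x)\otimes x$, and let $a\tw b$ denote the class of $a\otimes b$. Expanding
$(-ab)\otimes ab$ shows that $a\tw b=-(b\tw a)$. The \emph{modified Bloch group}
$\Bb(K)$ is the kernel of
\[
\partial\colon\pb(K)\to\twt K^\times,\qquad [x]\mapsto(1-x)\tw x .
\]
We write $\iota$ for the natural map $\pb(\Q)\to\pb(k)$.

\subsection{Passing to divisors}
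Let $I$ be the free abelian group on the maximal ideals of $\OO$, and let
$\Lambda=\bigwedge^2I$ be its ordinary exterior square, which is again free.

\begin{lemma}\label{kernel}
Let $K$ be $\Q$ or $k$, and let $\zeta$ generate the roots of unity in $K$. The
kernel of the map $\twt K^\times\to\Lambda$ given by
$a\tw b\mapsto\dv a\wedge\dv b$ consists of the elements $\zeta\tw a$ with $a$ in
$K^\times$.
\end{lemma}

\begin{proof}
These elements form a subgroup, and the quotient by it is
$\bigwedge^2(K^\times/\langle\zeta\rangle)$. Every unit of $\OO$ is a root of
unity, so $\dv$ embeds $K^\times/\langle\zeta\rangle$ in $I$. An injection of free
abelian groups induces an injection of their exterior squares, as one sees by
tensoring with $\Q$.
\end{proof}

Let $\delta\colon\pb(k)\to\Lambda$ be the composite of $\partial$ with this map,
so that $\delta[x]=\dv(1-x)\wedge\dv x$. By the lemma, for $\xi$ in $\pb(k)$,
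\begin{equation}\label{criterion}
\delta\xi=0\quad\Longrightarrow\quad w\xi\in\Bb(k).
\end{equation}

\subsection{An invariant function on triangles}

\subsubsection{}\label{chains}
Let $(C_\bullet,\dd)$ be the complex of oriented chains on the cusps. Thus $C_n$
is generated by the tuples $(x_0,\dots,x_n)$ of cusps, where a transposition
changes the sign and a tuple with a repeated entry is zero, and $\dd$ is the
usual alternating sum. Let $x*\sigma$ be the chain obtained by prefixing a cusp
$x$ to each tuple in $\sigma$. If $\sigma$ is a cycle of positive degree, then
\begin{equation}\label{cone}
\sigma=\dd(x*\sigma).
\end{equation}

Given four distinct cusps $x_0,\dots,x_3$, represent them by vectors $v_i$ in
$k^2$ and put $\Delta_{ij}=\det(v_i,v_j)$. Their cross-ratio $z$ satisfies
\begin{equation}\label{plucker}
z=\frac{\Delta_{02}\Delta_{13}}{\Delta_{03}\Delta_{12}},\qquad
1-z=-\frac{\Delta_{01}\Delta_{23}}{\Delta_{03}\Delta_{12}} .
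\end{equation}
A transposition of adjacent entries replaces $z$ by $z^{-1}$ or $1-z$. So by
\eqref{two} the rule $(x_0,\dots,x_3)\mapsto[z]$ defines a $\Gamma$-invariant
homomorphism $\crr\colon C_3\to\pb(k)$. Any five distinct cusps are projectively
equivalent to some $(\infty,0,1,x,y)$, and $\crr$ maps the boundary of this tuple
to the left hand side of \eqref{five}. Hence $\crr$ vanishes on boundaries, and
by \eqref{cone} it vanishes on all cycles.

\subsubsection{}
For a non-zero vector $v$ in $k^2$, let $\dv v$ in $I$ be the divisor of the
fractional ideal generated by its coordinates. For distinct cusps $x$ and $y$,
represented by vectors $u$ and $v$, put
\[
\ell(x,y)=\dv\det(u,v)-\dv u-\dv v .
\]
This is unchanged if $u$ or $v$ is rescaled, and it is symmetric in $x$ and $y$.
It is also $\Gamma$-invariant, because $\GL_2(\OO)$ preserves each of the three
terms. Abbreviating $\ell(x_i,x_j)$ to $\ell_{ij}$, we put
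\[
c(x_1,x_2,x_3)=\ell_{12}\wedge\ell_{23}+\ell_{23}\wedge\ell_{13}
 +\ell_{13}\wedge\ell_{12}
\]
for distinct cusps $x_1,x_2,x_3$. This expression is alternating, so it defines
a $\Gamma$-invariant homomorphism $c\colon C_2\to\Lambda$.

\begin{lemma}\label{stokes}
On $C_3$ one has $\delta\circ\crr=c\circ\dd$.
\end{lemma}

\begin{proof}
For four distinct cusps with cross-ratio $z$, put
\[
X=\ell_{01}+\ell_{23},\qquad Y=\ell_{02}+\ell_{13},\qquad Z=\ell_{03}+\ell_{12}.
\]
Then $\dv z=Y-Z$ and $\dv(1-z)=X-Z$ by \eqref{plucker}, since the terms
$\dv v_i$ cancel. Therefore
\[
\delta[z]=X\wedge Y+Y\wedge Z+Z\wedge X .
\]
The right hand side expands into twelve terms, one for each pair of adjacent
edges of the tetrahedron, and each such pair lies in exactly one face. The three
terms from the face $(x_1,x_2,x_3)$ add up to $c(x_1,x_2,x_3)$. The three double
transpositions of the indices fix $X$, $Y$ and $Z$, and they carry
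$(x_1,x_2,x_3)$ to the other three signed terms of $\dd(x_0,x_1,x_2,x_3)$. So the
total is $c(\dd(x_0,x_1,x_2,x_3))$.
\end{proof}

\subsection{Elements defined over \texorpdfstring{$\Q$}{Q}}
All uniqueness statements will follow from the next result. Its proof is a
shortened form of that of \cite[Prop.~3.30, Rem.~3.31]{BJGRY}.

\begin{proposition}\label{unique}
Let $\gamma$ in $\pb(\Q)$ be such that $\iota\gamma$ lies in $\Bb(k)$. Then
$\iota\gamma=0$, and if $m\ne1$ then $\gamma=0$.
\end{proposition}

\begin{proof}
We first check that $\Bb(\Q)=0$. Suslin's group $B(\Q)$ is the kernel of
\[
\lambda\colon\Z[\Q^\flat]\to
 (\Q^\times\otimes\Q^\times)/\langle a\otimes b+b\otimes a\rangle,
\qquad[x]\mapsto x\otimes(1-x),
\]
modulo five-term relations that agree with \eqref{five} in the presence of
\eqref{two}. It is cyclic of order $6$, generated by $[x]+[1-x]$ for any $x$
(\cite[Prop.~1.1, Th.~5.2]{Su}, together with \cite{LS}). So the natural map
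$B(\Q)\to\Bb(\Q)$ is zero. It is also surjective. Indeed, $\lambda$ sends a
representative of an element of $\Bb(\Q)$ to a combination of terms
$x\otimes(-x)=\lambda([x]+[x^{-1}])$, so we can use \eqref{two} to move the
representative into the kernel of $\lambda$.

Now $\delta\iota\gamma=0$, so Lemma~\ref{kernel} gives
$\partial\gamma=(-1)\tw a$ in $\twt\Q^\times$ for some $a$ in $\Q^\times$. The tame
symbol at an odd prime $p$ and the real Hilbert symbol are trivial on the image
of $\partial$. Their values on $(-1)\tw a$ are $(-1)^{v_p(a)}$ and the sign of $a$.
Hence $a$ is a square or twice a square. As $\partial[2]=(-1)\tw2$ and
$\Bb(\Q)=0$, it follows that $\gamma$ is $0$ or $[2]$.

If $m=1$, then \eqref{five} with $x=i$ and $y=-i$ reads $[-1]=0$, and so
$\iota[2]=0$ by \eqref{two}. If $m\ne1$, then neither $-1$ nor $2$ is a square in
$k$, so there is a homomorphism $f\colon k^\times\to\Z/2\Z$ with $f(-1)=f(2)=1$.
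Since $f(-x)f(x)=0$ for all $x$, the map $a\tw b\mapsto f(a)f(b)$ is well defined
on $\twt k^\times$. It is non-zero on $\partial\iota[2]$, which excludes
$\gamma=[2]$.
\end{proof}

\section{The element attached to the tessellation}\label{statement}

\subsection{The Voronoi tessellation}\label{voronoi}
Let $\Hy$ be hyperbolic $3$-space, with boundary $\PP^1(\CC)$. A positive definite
Hermitian form on $\CC^2$ is \emph{perfect} if it is determined by its minimum on
$\OO^2\setminus\{0\}$ and the vectors that attain it. The cusps represented by
these vectors span a convex ideal polytope. By the reduction theory of Koecher
\cite{Ko} (see also \cite[\S2]{DGGHSY}), these polytopes are the $3$-cells of a
face-to-face tessellation of $\Hy$. The group $\Gamma$ acts on it, preserving
orientation, with finitely many orbits of cells and with finite stabilisers. We
call the $2$-cells \emph{faces}, and fix sets $\Sigma_3$ and $\Sigma_2$ of
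representatives for the orbits of $3$-cells and of faces.

We shall use two further facts.
\begin{itemize}
\item[(A)] If $m>3$, then the stabiliser of each $3$-cell and of each face has
order dividing $12$ (Lemma~\ref{twelve}).
\item[(B)] If $m=1$, $2$ or $3$, then $\Sigma_3$ has a single element $P$, which
is an octahedron, a cuboctahedron or a tetrahedron respectively (see the tables
in \cite{Ya}). The group $\Gamma_P$ is its full group of rotations, of order $24$,
$24$ or $12$ (Lemma~\ref{small}).
\end{itemize}

\subsection{Statement of the main result}
Choose a \emph{subdivision} of each $P$ in $\Sigma_3$, that is, a decomposition
into ideal tetrahedra of positive volume, with no new vertices, whose triangles
match in the interior of $P$. Let $T_P$ in $C_3$ be the sum of these tetrahedra,
positively oriented, and put $[P]=\crr(T_P)$. For a common multiple $N$ of the
orders $|\Gamma_P|$ we define
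\[
\xi_N=\sum_{P\in\Sigma_3}\frac{N}{|\Gamma_P|}\,[P]\in\pb(k).
\]
By (A) and (B) we may always take $N=24$. The following theorem will be proved
in \S\ref{proof}.

\begin{theorem}[{\cite[Th.~4.7]{BJGRY}}]\label{main}
Let $k$ be any imaginary quadratic field.
\begin{itemize}
\item[(i)] There is exactly one $\beta_\Q$ in $\iota\pb(\Q)$ for which
$\bgeo=\beta_\Q+\xi_{24}$ lies in $\Bb(k)$. Unless $k=\Q(\sqrt{-2})$, it lies in
$\iota(2\pb(\Q))$. The element $\bgeo$ depends neither on the set $\Sigma_3$ nor
on the subdivisions.
\item[(ii)] Suppose that $4$ does not divide the order of the stabiliser of any
$3$-cell or face. Then there is exactly one $\tilde\beta_\Q$ in $\pb(\Q)$ for
which $\tbgeo=\iota\tilde\beta_\Q+\xi_{12}$ lies in $\Bb(k)$. It lies in
$2\pb(\Q)$, and one has $2\iota\tilde\beta_\Q=\beta_\Q$ and $2\tbgeo=\bgeo$.
\end{itemize}
\end{theorem}

\subsection{The regulator and the index in \texorpdfstring{$K_3$}{K3}}
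Let $\reg\colon K_3(k)_\tf\to i\R$ be the Beilinson regulator for the embedding
$k\subset\CC$. It is injective \cite{Bo77}, and we put $R_2=|\reg(\eta)|/2\pi$ for
a generator $\eta$ of $K_3(k)_\tf$. Let $D$ be the Bloch--Wigner dilogarithm. It
respects \eqref{five} and \eqref{two}, vanishes on $\R$, and sends the
cross-ratio of a positively oriented ideal tetrahedron to its volume. We quote
three results, which are used in this subsection only.

First, by \cite[Th.~4.1]{BJG} there is a homomorphism from the kernel of
$\Z[k^\flat]\to\twt k^\times$ to $K_3(k)_\tf$ whose composite with $\reg$ is
induced by $[x]\mapsto iD(x)$. As $\reg$ is injective, it factors through a map
$\psi\colon\Bb(k)\to K_3(k)_\tf$.

Secondly, if $D_k$ is the discriminant of $k$, then Humbert's formula (see
\cite{Bo81}) and the functional equation give
\begin{equation}\label{humbert}
\vol(\Gamma\backslash\Hy)=\frac{|D_k|^{3/2}\zeta_k(2)}{8\pi^2}=-\pi\zeta_k'(-1).
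\end{equation}

Thirdly, the Tamagawa number conjecture holds for the motive
$h^0(\Spec k)(-1)$, by \cite{BG,HK} at the odd primes and by \cite{Fl} at $2$. In
explicit terms (see Remark~\ref{tnc}) it states that
\begin{equation}\label{licht}
\frac{|\zeta_k'(-1)|}{2R_2}=\frac{|K_2(\OO)|}{24}.
\end{equation}

\begin{corollary}[{\cite[Cor.~4.10]{BJGRY}}]
One has $\reg(\psi(\bgeo))/2\pi i=-12\zeta_k'(-1)$, and $\psi(\bgeo)$ generates a
subgroup of index $|K_2(\OO)|$ in $K_3(k)_\tf$. In the situation of
Theorem~\ref{main}(ii), $\psi(\tbgeo)$ generates a subgroup of index
$|K_2(\OO)|/2$, so that $|K_2(\OO)|$ is even.
\end{corollary}

\begin{proof}
We have $D(\beta_\Q)=0$ and $D([P])=\vol(P)$, hence
$D(\bgeo)=24\vol(\Gamma\backslash\Hy)$. The first claim now follows from
\eqref{humbert}. The index is therefore $12|\zeta_k'(-1)|/R_2$, which equals
$|K_2(\OO)|$ by \eqref{licht}. The last claim follows from $2\tbgeo=\bgeo$.
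\end{proof}

\begin{remark}\label{tnc}
The form \eqref{licht} of the conjecture is the simplest case of the computation
in \cite[\S2]{BJGRY}, and can be seen directly as follows. The element
$b=(2\pi i)^{-1}(1,-1)$ generates the part of $\bigoplus_{k\to\CC}\Z(-1)$ fixed by
complex conjugation. Its pairing with the regulator of $\eta$ is a sum over both
embeddings, and so equals $\pm2R_2$. The conjecture asserts that
$\zeta_k'(-1)/2R_2$ is rational and that, for each prime $p$, its $p$-part is the
Euler characteristic of $R\Gamma_c(\OO[1/p],\Z_p(-1))$ with respect to $b$ and
$\eta$.

Put $H^j=H^j(\OO[1/p],\Z_p(2))$. As $k$ has no real place, Artin--Verdier duality
needs no correction at $p=2$. It shows that the cohomology of the complex is
$\Z_pb$ in degree $1$, an extension of $\Hom(H^1,\Z_p)$ by the dual of the finite
group $H^2$ in degree $2$, and the dual of $H^1_\tor$ in degree $3$. The Chern
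classes identify $H^2$ with $K_2(\OO)\otimes\Z_p$ \cite{Ta}, and $H^1$ with
$K_3(k)\otimes\Z_p$, where $K_3(k)\cong\Z\oplus\Z/24\Z$ \cite[\S4]{Le}. So the
Euler characteristic is the $p$-part of $|K_2(\OO)|/24$.
\end{remark}

\section{The proof of Theorem \ref{main}}\label{proof}

\subsection{Two preliminary results}
Let $\Phi$ be the subgroup of $\pb(k)$ generated by the elements
$\crr(x_0,\dots,x_3)$ for which the $x_i$ are vertices of a single face. The
vertices of a face lie on a circle, so their cross-ratios are in $k\cap\R=\Q$.
Hence
\[
\Phi\subseteq\iota\pb(\Q).
\]
A triangulation of an oriented face will always be one with no new vertices,
and will be viewed as an element of $C_2$. For a subdivision of a $3$-cell $P$ the
interior triangles cancel in $\dd T_P$, so that
\begin{equation}\label{boundary}
\dd T_P=\sum_{F\subset P}\tau_F,
\end{equation}
where $\tau_F$ is a triangulation of the face $F$ with the orientation induced
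by $P$.

\begin{lemma}\label{flat}\leavevmode
\begin{itemize}
\item[(i)] If $\tau$ and $\tau'$ are triangulations of the same oriented face,
then $\tau-\tau'=\dd\phi$ for some $\phi$ in $C_3$ with $\crr(\phi)$ in $\Phi$.
\item[(ii)] The class of $[P]$ modulo $\Phi$ depends only on the $\Gamma$-orbit of
$P$, and not on the subdivision.
\end{itemize}
\end{lemma}

\begin{proof}
The chain $\tau-\tau'$ is a cycle, so by \eqref{cone} we may take
$\phi=x*(\tau-\tau')$ for a vertex $x$ of the face. This proves (i).

If $T_P$ and $T_P'$ come from two subdivisions of $P$, then \eqref{boundary} and
(i) provide chains $\phi_F$ for which $T_P-T_P'-\sum_F\phi_F$ is a cycle and each
$\crr(\phi_F)$ is in $\Phi$. Claim (ii) follows, because $\crr$ vanishes on cycles
and is $\Gamma$-invariant.
\end{proof}

\begin{proposition}\label{count}
If $N$ is divisible by the order of the stabiliser of every $3$-cell and every
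face, then $\delta\xi_N$ lies in $\delta\Phi$.
\end{proposition}

\begin{proof}
Call $(P,F)$ a \emph{flag} if $F$ is a face of the $3$-cell $P$. For a flag, let
$c(P,F)$ be the class of $c(\tau)$ in $\Lambda/\delta\Phi$, where $\tau$ is any
triangulation of $F$ with the orientation induced by $P$. This is independent of
$\tau$ by Lemmas~\ref{flat}(i) and~\ref{stokes}. As $c$ is invariant, it depends
only on the $\Gamma$-orbit of the flag. We claim that
\begin{equation}\label{double}
\sum_{P\in\Sigma_3}\frac N{|\Gamma_P|}\sum_{F\subset P}c(P,F)
=\sum_{F\in\Sigma_2}\frac N{|\Gamma_F|}\sum_{P\supset F}c(P,F).
\end{equation}
Indeed, the orbit of a flag $(P,F)$ is represented
$[\Gamma_P:\Gamma_P\cap\Gamma_F]$ times on the left and
$[\Gamma_F:\Gamma_P\cap\Gamma_F]$ times on the right, so on both sides its total
coefficient is $N/|\Gamma_P\cap\Gamma_F|$.

By \eqref{boundary} and Lemma~\ref{stokes}, the left hand side of \eqref{double}
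is the class of $\delta\xi_N$. On the right every inner sum is zero, because a
face lies in exactly two $3$-cells and these induce opposite orientations on it.
\end{proof}

\subsection{Completion of the proof}

\subsubsection{}
We begin with uniqueness. Proposition~\ref{unique} shows that there is at most
one $\beta_\Q$. By Lemma~\ref{flat}(ii), two elements $\bgeo$ that arise from
different choices differ by an element of $\iota\pb(\Q)$. This difference lies in
$\Bb(k)$, so it is zero by the same proposition.

In view of (B), the hypothesis of Theorem~\ref{main}(ii) forces $m>3$. So
Proposition~\ref{unique} also shows that there is at most one $\tilde\beta_\Q$. If
it exists, then $2\iota\tilde\beta_\Q+\xi_{24}$ lies in $\Bb(k)$, whence
$2\iota\tilde\beta_\Q=\beta_\Q$ and $2\tbgeo=\bgeo$.

It remains to find $\beta_\Q$ and $\tilde\beta_\Q$ in the required subgroups.

\subsubsection{}
Let $m>3$. By (A) we may apply Proposition~\ref{count} with $N=12$, and under the
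hypothesis of Theorem~\ref{main}(ii) also with $N=6$. In either case we obtain
$\gamma$ in $\pb(\Q)$ with $\delta(\iota\gamma+\xi_N)=0$. Since $w=2$,
\eqref{criterion} gives
\[
\iota(2\gamma)+\xi_{2N}\in\Bb(k).
\]
This proves Theorem~\ref{main}(ii), as well as Theorem~\ref{main}(i) for $m>3$.

\subsubsection{}
Let $m=1$ or $2$. By (B) we have $\xi_{24}=[P]$, with $P$ an octahedron or a
cuboctahedron. If $m=1$ then all faces are triangles, so $\Phi=0$. If $m=2$ then
the vertices of each quadrilateral face are permuted cyclically by an element
of $\Gamma$. A $4$-cycle is odd, so $2\Phi=0$. As $\Lambda$ is torsion-free, we have
$\delta\Phi=0$ in both cases, and Proposition~\ref{count}, for any admissible $N$,
gives $\delta[P]=0$.

The rotations of $P$ that fix a vertex $x$ form a group of order $w$, which
permutes the faces of $P$ freely. Triangulate the faces not containing $x$
compatibly with this action, and take the cone from $x$. This is a subdivision of
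$P$ whose tetrahedra fall into orbits of size $w$. So by Lemma~\ref{flat}(ii)
\[
\beta_\Q+\xi_{24}=w\xi
\]
for some $\beta_\Q$ in $\Phi$ and some $\xi$ in $\pb(k)$. Then $w\,\delta\xi=0$, hence
$\delta\xi=0$, and $w\xi$ lies in $\Bb(k)$ by \eqref{criterion}. For $m=1$ we have
$\beta_\Q=0$, which lies in $\iota(2\pb(\Q))$.

\subsubsection{}
Finally, let $m=3$. Then $\xi_{24}=2[z]$, where $z$ is the cross-ratio of the
tetrahedron $P$. Every even permutation of the vertices is induced by $\Gamma_P$,
so $z=(1-z)^{-1}$. Hence $\partial\xi_{24}=-2(z\tw z)=0$, and we take $\beta_\Q=0$.
This finishes the proof of Theorem~\ref{main}.\qed

\subsection{An example}
We illustrate the function $c$ for $k=\Q(\omega)$ with $\omega=\sqrt{-5}$, using the
description of the tessellation in \cite[\S5.3]{BJGRY}. Here the stabilisers of
all $3$-cells and faces have order dividing $6$, except for the orbit of the face
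\[
F=(\infty,\,-\omega/2,\,2/\omega,\,0).
\]
Its stabiliser has order $4$ and does not preserve the orientation of $F$. The
divisors $\ell$ of the sides of $F$ are $\dv2$, $0$, $\dv2$, $0$ in turn, and both
diagonals have divisor $\dv\omega$. So $c$ takes the values $A$ and $-A$ on the two
triangulations of $F$, where
\[
A=2\dv\omega\wedge\dv2=\dv5\wedge\dv2 .
\]
Their difference is $2A=\delta[5/4]$, and $5/4$ is a cross-ratio of the vertices
of $F$, in agreement with Lemma~\ref{stokes}.

If we put $N=6$ on the left of \eqref{double}, then all terms cancel except for
one orbit of flags containing $F$, which has coefficient $3$. Hence
$\delta\xi_6\equiv A$ modulo $\delta\Phi$. The tame symbol of $5\tw2$ at $5$ has order
$4$, so Lemma~\ref{kernel} shows that $A$ is not in $\delta\iota\pb(\Q)$. The
condition on faces in Proposition~\ref{count} therefore cannot be dropped.

\appendix
\section{Orders of stabilisers}\label{orders}

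Here we prove the assertions about stabilisers in \S\ref{voronoi}. The first proof
uses a device of Blichfeldt and Schur; see \cite{Se}.

\begin{lemma}\label{twelve}
If $m>3$, then the order of every finite subgroup $G$ of $\Gamma$ divides $12$.
\end{lemma}

\begin{proof}
The action of $G$ on $2\times2$ complex matrices by conjugation has character
$\chi(g)=\tr(g)^2/\det(g)=2+\zeta+\zeta^{-1}$, where the root of unity $\zeta$ is the
ratio of the eigenvalues of $g$. For $g\ne1$ we have $\zeta\ne1$, so $\chi(g)$ is a
rational integer between $0$ and $3$. Up to sign it is a square in $k$, because
$\OO^\times=\{\pm1\}$. As $\pm2$ and $\pm3$ are not squares in $k$, it is $0$ or $1$.
Thus the virtual character $\chi^2-\chi$ is $12$ at the identity and $0$ elsewhere.
Its inner product $12/|G|$ with the trivial character is an integer.
\end{proof}

The second result is classical (compare \cite{Cr}), and we include a
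verification for convenience.

\begin{lemma}\label{small}
If $m=1$, $2$ or $3$, then the stabiliser of a $3$-cell is its full group of
rotations, that is, of orientation-preserving combinatorial symmetries.
\end{lemma}

\begin{proof}
Let $t$ be $(1+\sqrt{-1})/2$, $(1+\sqrt{-2})/2$ or $1/\sqrt{-3}$ respectively. The
points of $\CC$ farthest from $\OO$ are those of $\pm t+\OO$, at distance $|t|<1$.
The positive definite form
\[
h(x,y)=|x-ty|^2+(1-|t|^2)|y|^2=|x|^2+|y|^2-\tr_{k/\Q}(t\bar xy)
\]
takes integer values on $\OO^2$. It attains its minimum $1$ at $(1,0)$, and at
$(a,1)$ for each $a$ in $\OO$ nearest to $t$. So it is perfect and defines a
$3$-cell $P$. The rotation of $\CC$ about $t$ of order $4$, $2$ or $3$ lies in
$\Gamma_P$ and fixes the vertex $\infty$.

Any minimal vector is the first member of a basis of $\OO^2$, as $\OO$ is a
principal ideal domain. In that basis $h$ becomes $|x-t'y|^2+(1-|t|^2)|y|^2$ for
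some $t'$, because the determinant is unchanged. Since the minimum is $1$, the
point $t'$ lies in $\pm t+\OO$, and by changing the second basis vector we may
assume that $t'=t$. So $\Gamma_P$ is transitive on the vertices of $P$. Its order
is therefore at least $6\cdot4$, $12\cdot2$ or $4\cdot3$, which is the order of the
group of rotations in which it embeds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo77} A.~Borel, \emph{Cohomologie de $\mathrm{SL}_n$ et valeurs de
fonctions z\^eta aux points entiers}, Ann. Scuola Norm. Sup. Pisa (4) \textbf{4}
(1977), 613--636.

\bibitem{Bo81} A.~Borel, \emph{Commensurability classes and volumes of hyperbolic
$3$-manifolds}, Ann. Scuola Norm. Sup. Pisa (4) \textbf{8} (1981), 1--33.

\bibitem{BG} D.~Burns and C.~Greither, \emph{On the equivariant Tamagawa number
conjecture for Tate motives}, Invent. Math. \textbf{153} (2003), 303--359.

\bibitem{BJG} D.~Burns, R.~de Jeu and H.~Gangl, \emph{On special elements in
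higher algebraic $K$-theory and the Lichtenbaum--Gross conjecture}, Adv. Math.
\textbf{230} (2012), 1502--1529.

\bibitem{BJGRY} D.~Burns, R.~de Jeu, H.~Gangl, A.~D. Rahm and D.~Yasaki,
\emph{Hyperbolic tessellations and generators of $K_3$ for imaginary quadratic
fields}, Forum Math. Sigma \textbf{9} (2021), e40; arXiv:1909.09091.

\bibitem{Cr} J.~E. Cremona, \emph{Hyperbolic tessellations, modular symbols, and
elliptic curves over complex quadratic fields}, Compositio Math. \textbf{51}
(1984), 275--324.

\bibitem{DS} J.~L. Dupont and C.-H. Sah, \emph{Scissors congruences II}, J. Pure
Appl. Algebra \textbf{25} (1982), 159--195.

\bibitem{DGGHSY} M.~Dutour Sikiri\'c, H.~Gangl, P.~E. Gunnells, J.~Hanke,
A.~Sch\"urmann and D.~Yasaki, \emph{On the cohomology of linear groups over
imaginary quadratic fields}, J. Pure Appl. Algebra \textbf{220} (2016),
2564--2589.

\bibitem{Fl} M.~Flach, \emph{On the cyclotomic main conjecture for the prime $2$},
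J. Reine Angew. Math. \textbf{661} (2011), 1--36.

\bibitem{Go} A.~B. Goncharov, \emph{Geometry of configurations, polylogarithms,
and motivic cohomology}, Adv. Math. \textbf{114} (1995), 197--318.

\bibitem{Hu} W.~Huang, \emph{A full-rank subgroup of Bloch groups of CM fields},
preprint, arXiv:2507.05792.

\bibitem{HK} A.~Huber and G.~Kings, \emph{Bloch--Kato conjecture and Main
Conjecture of Iwasawa theory for Dirichlet characters}, Duke Math. J.
\textbf{119} (2003), 393--464.

\bibitem{Ko} M.~Koecher, \emph{Beitr\"age zu einer Reduktionstheorie in
Positivit\"atsbereichen I}, Math. Ann. \textbf{141} (1960), 384--432.

\bibitem{LS} R.~Lee and R.~H. Szczarba, \emph{The group $K_3(\Z)$ is cyclic of
order forty-eight}, Ann. of Math. (2) \textbf{104} (1976), 31--60.

\bibitem{Le} M.~Levine, \emph{The indecomposable $K_3$ of fields}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{22} (1989), 255--344.

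\bibitem{MS} P.~Morton and J.~H. Silverman, \emph{Periodic points,
multiplicities, and dynamical units}, J. Reine Angew. Math. \textbf{461} (1995),
81--122.

\bibitem{NY} W.~D. Neumann and J.~Yang, \emph{Bloch invariants of hyperbolic
$3$-manifolds}, Duke Math. J. \textbf{96} (1999), 29--59.

\bibitem{NZ} W.~D. Neumann and D.~Zagier, \emph{Volumes of hyperbolic
three-manifolds}, Topology \textbf{24} (1985), 307--332.

\bibitem{Se} J-P. Serre, \emph{Bounds for the orders of the finite subgroups of
$G(k)$}, Group representation theory, EPFL Press, Lausanne, 2007, 405--450.

\bibitem{Su} A.~A. Suslin, \emph{$K_3$ of a field, and the Bloch group}, Proc.
Steklov Inst. Math. \textbf{183} (1991), 217--239.

\bibitem{Ta} J.~Tate, \emph{Relations between $K_2$ and Galois cohomology},
Invent. Math. \textbf{36} (1976), 257--274.

\bibitem{Ya} D.~Yasaki, \emph{Hyperbolic tessellations associated to Bianchi
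groups}, Algorithmic number theory (ANTS-IX), Lecture Notes in Comput. Sci.
\textbf{6197}, Springer, 2010, 385--396; arXiv:0908.1762.

\bibitem{Zi} C.~K. Zickert, \emph{The extended Bloch group and algebraic
$K$-theory}, J. Reine Angew. Math. \textbf{704} (2015), 21--54.

\end{thebibliography}
\end{document}
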